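\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Com}{\mathbb C}
\newcommand{\B}{\mathcal{B}_\rho}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\av}{av}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Hausdorff measure of escaping and Julia sets]{A short proof of Peter's theorems on the Hausdorff measure of escaping and Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peter determined, up to an additive constant in the exponent $\gamma$, for which of the gauge functions $t^2\Phi(1/t)^\gamma$ every bounded type entire function of order $\rho$ has an escaping set of infinite Hausdorff measure. Here $\Phi$ is the inverse of a linearizer of an exponential map. We give short proofs of both halves of this result, with explicit constants. The estimate from below comes from a pigeonhole argument along one chain of disks, and the estimate from above from a recursion for covering numbers.
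\end{abstract}

\maketitle

\section{Main results and outline}
\subsection{Introduction and main result}
For a transcendental entire function $f$, we write $\J(f)$ for the \emph{Julia set}, where the iterates $f^n$ fail to be normal, and $I(f)=\{z:f^n(z)\to\infty\}$ for the \emph{escaping set}. The function is of \emph{bounded type} if the closure $S(f)$ of its set of critical and finite asymptotic values is bounded. In this case $I(f)\subset\J(f)$, by a theorem of Eremenko and Lyubich \cite{el}. Let $\B$ consist of the bounded type functions whose \emph{order}
\[\limsup_{r\to\infty}\frac{\log\log M(r,f)}{\log r},\qquad M(r,f):=\max_{\abs z=r}\abs{f(z)},\]
equals $\rho<\infty$.

McMullen \cite{mcmullen} proved that Julia sets of exponential maps have Hausdorff dimension two. Bara\'nski \cite{baranski} and Schubert \cite{schubert} extended this to all $f\in\B$; see \cite{br} for a survey. Thus dimension does not detect the order, and one turns to the Hausdorff measures
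\[\mathcal H^h(A):=\lim_{\delta\to0}\inf\Bigl\{\sum_i h(\diam A_i):A\subset\bigcup_iA_i,\ \diam A_i<\delta\Bigr\}\]
for gauge functions $h$ other than powers. Suitable ones were found in \cite{peter1}. For $0<\lambda<1/e$, let $\beta_\lambda>1$ be the real repelling fixed point of $\lambda e^z$, and let $L_\lambda$ be the entire function with
\[L_\lambda(\beta_\lambda z)=\lambda\exp L_\lambda(z),\qquad L_\lambda(0)=\beta_\lambda,\qquad L_\lambda'(0)=1.\]
It maps $[0,\infty)$ increasingly onto $[\beta_\lambda,\infty)$. With $\Phi_\lambda$ denoting the inverse of this map, the gauge functions are
\[h_{\lambda,\gamma}(t):=t^2\Phi_\lambda(1/t)^\gamma,\qquad\gamma>0,\]
for small $t>0$, and $h_{\lambda,\gamma}(0):=0$.

The following two theorems are the main results of Peter's paper \cite{peter2}, where they appear with unspecified absolute constants in place of $12$ and $15$.

\begin{theo}\label{main1}
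Let $\rho\geq1/2$ and $f\in\B$. Then $\mathcal H^{h_{\lambda,\gamma}}(I(f))=\infty$ for all $\lambda\in(0,1/e)$ and $\gamma>(\log\rho+12)/\log\beta_\lambda$.
\end{theo}

\begin{theo}\label{main2}
For every $\rho>e^{15}$ there is a function $f_\rho\in\B$ such that $\mathcal H^{h_{\lambda,\gamma}}(\J(f_\rho))=0$ for all $\lambda\in(0,1/e)$ and $0<\gamma<(\log\rho-15)/\log\beta_\lambda$.
\end{theo}

As $I(f)\subset\J(f)$, each statement holds for both sets. Our purpose is to give simpler proofs; we make no attempt to optimize the constants.

In \cite{peter2}, Theorem \ref{main1} is obtained from McMullen's construction of a measure on nested families of sets. This requires an estimate of Aspenberg and Bergweiler \cite{ab} for the width of tracts, a distortion bound for all iterates, and a comparison of the gauge functions for different $\lambda$. None of these is needed here. We encode a given cover of $I(f)$ in a function $u$ and choose, one at a time, inverse branches under which the mean of $u$ grows by a factor $O(\rho)$ at most. This leads to a single escaping point, and the fact that this point is covered gives the estimate. The choice of branches rests on a discrete length--area argument. Chains of preimages that cross a square, together with their translates by multiples of $2\pi i$, were used by Bara\'nski, Karpi\'nska and Zdunik \cite{bkz}; see also \cite{bks,bp} for related constructions. Replacing a cover by a function with controlled averages is akin to Lutz's description of Hausdorff dimension by martingales \cite{lutz}.

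For Theorem \ref{main2} we keep Peter's example, a small multiple of a Mittag-Leffler function, and his idea that the Julia set is thin at a sequence of scales, each at most exponentially smaller than the last. The simplification is that the thinness can be read off in the original plane, from one sector. This removes the logarithmic transform, the almost-square images with distortion close to one, and the Besicovitch theorem. What remains is the usual covering argument for porous sets.

Section 2 lists the classical facts that we use. Theorem \ref{main1} is proved in section 3 and Theorem \ref{main2} in section 4.

\section{Notations and preliminaries}

\subsection{Notations}
We write $D(a,r)$ for the open disk of radius $r$ about $a$, and put $\mathbb D:=D(0,1)$ and $\mathbb H:=\{\Re w>0\}$. Integrals are taken with respect to area. We fix $\lambda$ and $\gamma$ and abbreviate
\[h:=h_{\lambda,\gamma},\qquad b:=\beta_\lambda^\gamma,\qquad t_n:=L_\lambda(\beta_\lambda^n)\quad(n\geq0).\]
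Then $t_{n+1}=\lambda e^{t_n}$, and $t_n$ increases to $\infty$. Since $\Phi_\lambda$ is increasing and $\Phi_\lambda(t_n)^\gamma=b^n$, we have for small $t>0$
\begin{equation}\label{gauge}
h(t)\geq b^nt^2\ \text{ if }t\leq1/t_n,\qquad h(t)\leq b^nt^2\ \text{ if }t\geq1/t_n.
\end{equation}

\subsection{Preliminaries}

\subsubsection{Koebe's theorems}
If $g$ is univalent in $D(a,r)$, then $g(D(a,r))$ contains $D(g(a),r\abs{g'(a)}/4)$, and
\begin{equation}\label{koebe}
\frac{1-\theta}{(1+\theta)^3}\leq\frac{\abs{g'(z)}}{\abs{g'(a)}}\leq\frac{1+\theta}{(1-\theta)^3}\qquad\text{if }\abs{z-a}\leq\theta r,\quad0<\theta<1;
\end{equation}
see \cite[section 1.3]{pommerenke}.

\subsubsection{The logarithmic transform}
We recall the construction of \cite[section 2]{el}. Let $f$ be of bounded type. Choose $R\geq1$ with $S(f)\cup\{f(0)\}\subset D(0,R)$, and put $p(w):=Re^w$. A component $U$ of $\{\abs f>R\}$ is simply connected and omits $0$, and both $f|_U$ and $p|_{\mathbb H}$ are universal coverings of $\{\abs z>R\}$. Hence there is a holomorphic function $G:\mathbb H\to\Com$ such that $p\circ G$ is a conformal map onto $U$ and
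\begin{equation}\label{lift}
f\circ p\circ G_k=p\quad\text{on }\mathbb H,\qquad\text{where }G_k:=G+2\pi ik,\quad k\in\mathbb Z.
\end{equation}
Because $p\circ G$ is injective, the $G_k$ are univalent and have pairwise disjoint images. In particular, $G(\mathbb H)$ contains no disk of radius greater than $\pi$, so the one-quarter theorem gives
\begin{equation}\label{contr}
\abs{G'(w)}\leq\frac{4\pi}{\Re w}\qquad(w\in\mathbb H).
\end{equation}

\section{The estimate from below}

\subsection{Preparations}
Let $f\in\B$, and let $p$ and $G_k$ be as above. For $j\geq0$, let $D_j$ be the closed disk that has the interval $[2^j,2^{j+1}]$ as a diameter. These disks have disjoint interiors. We write $\av_j(u)$ for the mean value of a function $u$ over $D_j$.

\begin{lemm}\label{step}
If $m$ is large enough, then for every Borel function $u:D_m\to[0,\infty]$ there are integers $j\geq2^m/11$ and $k$ such that
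\[G_k(D_j)\subset D_m\qquad\text{and}\qquad\av_j(u\circ G_k)\leq2^{17}\rho\,\av_m(u).\]
\end{lemm}

\begin{proof}
Put $\xi_j:=\Re G(2^j)$ and $d_j:=\diam G(D_j)$. By \eqref{contr},
\begin{equation}\label{steps}
\abs{\xi_{j+1}-\xi_j}\leq d_j\leq4\pi.
\end{equation}
By \eqref{lift} we have $\exp(2^j)\leq M(Re^{\xi_j},f)$. So $\xi_j\to\infty$ and $j\log2\leq(\rho+o(1))\xi_j$. Together with \eqref{steps}, this shows that
\begin{equation}\label{linear}
\frac j{2\rho}\leq\xi_j\leq\xi_0+4\pi j\qquad\text{for large }j.
\end{equation}

Let $x:=2^m$ be large, so that $D_m$ has center $3x/2$ and radius $x/2$. Let $\Lambda$ be the set of all $j$ with $\abs{\xi_j-3x/2}\leq x/4$. By \eqref{linear}, $\Lambda\subset[x/11,4\rho x]$. The sequence $(\xi_j)$ has to cross the interval $[5x/4,7x/4]$, so \eqref{steps} yields $\sum_{j\in\Lambda}d_j\geq x/2-4\pi\geq x/3$. For each $j\in\Lambda$, at least $x/13$ integers $k$ satisfy $\abs{\Im G_k(2^j)}\leq x/4$. Let $\Pi$ be the finite set of all these pairs $(j,k)$. By the Cauchy--Schwarz inequality,
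\begin{equation}\label{area}
\sum_{(j,k)\in\Pi}d_j^2\geq\frac x{13}\cdot\frac{(x/3)^2}{4\rho x}=\frac{x^2}{468\rho}.
\end{equation}

For $(j,k)\in\Pi$, the sets $G_k(D_j)$ have disjoint interiors, and they lie in $D_m$ because $\sqrt2x/4+4\pi<x/2$. By \eqref{koebe} with $\theta=1/3$, the maximum of $\abs{G'}$ on $D_j$ is at most $16$ times its minimum. Thus $\abs{G'}\geq2^{-j}d_j/16$ on $D_j$. Since $D_j$ has area $4^j\pi/4$, we obtain
\[x^2\av_m(u)\geq\frac4\pi\sum_{(j,k)\in\Pi}\int_{D_j}(u\circ G_k)\abs{G'}^2\geq\frac1{256}\sum_{(j,k)\in\Pi}d_j^2\av_j(u\circ G_k).\]
As $256\cdot468<2^{17}$, it follows from \eqref{area} that a pair in $\Pi$ minimizing $\av_j(u\circ G_k)$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Put $K:=2^{17}\rho$. The hypothesis on $\gamma$ says that $b>e^{12}\rho$, so $b>K$. Fix an integer $m_0\geq\max\{4,2t_2\}$ such that all $m\geq m_0$ satisfy Lemma \ref{step} and $2^m/11\geq2e^{m/2}$. Below, $C_1$ and $C_2$ depend only on $R$ and $m_0$.

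Let $n_0$ be large, and let $(A_i)$ be a cover of $I(f)$ by sets of diameters $r_i<1/t_{n_0}$. In estimating $\mathcal H^h(I(f))$ we may assume that all $r_i$ are positive. Let $B_i$ be a closed disk of radius $2r_i$ centered at a point of $A_i$, and define
\[u:=\sum_i\frac{h(r_i)}{r_i^2}\chi_{B_i}.\]
On $D_{m_0}$ we have $\abs{p'}\geq1$, and $p$ takes each value a bounded number of times there. Hence
\begin{equation}\label{start}
\av_{m_0}(u\circ p)\leq C_1\int_\Com u=4\pi C_1\sum_ih(r_i).
\end{equation}

Put $\phi_0:=p$. Given $m_{n-1}$ and $\phi_{n-1}$, apply Lemma \ref{step} to the function $u\circ\phi_{n-1}$ on $D_{m_{n-1}}$. Call the resulting integers $m_n$ and $k_n$, and put $\phi_n:=\phi_{n-1}\circ G_{k_n}$ on $D_{m_n}$. Then $m_n/2\geq\exp(m_{n-1}/2)$, and induction gives
\begin{equation}\label{ind}
m_n\geq2t_{n+2},\qquad\av_{m_n}(u\circ\phi_n)\leq K^n\av_{m_0}(u\circ p).
\end{equation}
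The compact sets $P_n:=\phi_n(D_{m_n})$ decrease, so they have a common point $z$. By \eqref{lift}, $f^n(P_n)=p(D_{m_n})$. Thus $\abs{f^n(z)}\geq\exp(2^{m_n})$, and $z\in I(f)$.

The sets $P_n$ shrink quickly. Indeed, $G_{k_n}(D_{m_n})$ has diameter at most $4\pi$. By \eqref{contr}, each $G_k$ has Lipschitz constant at most $4\pi2^{-m_l}<1$ on $D_{m_l}$, and $p$ is Lipschitz on $D_{m_0}$. Since $\phi_n=p\circ G_{k_1}\circ\dots\circ G_{k_n}$, this gives
\[\diam P_n\leq C_22^{-m_{n-1}}\leq C_24^{-t_{n+1}}\leq1/t_{n+1}\qquad(n\geq n_0),\]
provided that $n_0$ exceeds a bound which does not depend on the cover.

The point $z$ lies in some $A_i$. Choose $n\geq n_0$ with $1/t_{n+1}<r_i\leq1/t_n$. Then $P_n\subset B_i$, so $u\geq b^n$ on $P_n$ by \eqref{gauge}. Now \eqref{ind} and \eqref{start} show that
\[b^n\leq\av_{m_n}(u\circ\phi_n)\leq4\pi C_1K^n\sum_lh(r_l).\]
Therefore $\sum_lh(r_l)\geq(b/K)^{n_0}/(4\pi C_1)$ for every such cover. Letting $n_0\to\infty$, we obtain $\mathcal H^h(I(f))=\infty$.\qed

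\section{The estimate from above}

\subsection{Mittag-Leffler functions}
Fix $\rho\geq2$ and let $g(z):=\sum_{n\geq0}z^n/\Gamma(1+n/\rho)$. We use the classical asymptotic formula
\begin{equation}\label{ml}
g(z)=\begin{cases}\rho\exp(z^\rho)+O(1/\abs z),&\abs{\arg z}\leq3\pi/(4\rho),\\ O(1/\abs z),&3\pi/(4\rho)<\abs{\arg z}\leq\pi,\end{cases}
\end{equation}
as $z\to\infty$; see \cite[p.~83]{go}. In particular, $g$ has order $\rho$.

In the smaller sector $\abs{\arg z}\leq\pi/(2\rho)$ we have $\abs{\exp(z^\rho)}\geq1$, and by Cauchy's estimate the error term in \eqref{ml} has derivative $O(\abs z^{-2})$. Hence $zg'(z)/g(z)\sim\rho z^\rho$ there. We can therefore choose $R\geq3$ such that on
\[W:=\{z:\abs z\geq R,\ \abs{\arg z}\leq\pi/(2\rho)\}\]
we have
\begin{equation}\label{logder}
\abs{g(z)}\leq2\rho\exp(\abs z^\rho)\qquad\text{and}\qquad\abs z^\rho\leq\abs{\frac{zg'(z)}{g(z)}}\leq\abs z^{2\rho}.
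\end{equation}

By \eqref{ml}, $B:=\sup_{\Com\setminus W}\abs g$ is finite. All critical values of $g$ have modulus at most $B$, as $g'\neq0$ on $W$. The same holds for the finite asymptotic values. For if $g\to w$ along a curve tending to $\infty$ and $B<\abs w<\infty$, then the curve eventually stays in $W$, and $\exp(z^\rho)\to w/\rho\neq0$ along it. By continuity, $z^\rho$ would tend to a logarithm of $w/\rho$, which is impossible.

We define
\[f=f_\rho:=\frac g{2B+2\rho}.\]
Then $S(f)\subset\mathbb D$, so $f\in\B$. Moreover, $f$ maps $\Com\setminus W$, which contains $\mathbb D$, into $\mathbb D$. By Montel's theorem, $\J(f)\subset W$. Finally, $f$ is a covering map over $\Omega:=\{\abs z>1\}$, and $f^{-1}(\Omega)\subset\Omega$. So every holomorphic map $\mathbb D\to\Omega$ can be lifted under every iterate of $f$.

\begin{lemm}\label{thin}
Let $z\in\J(f)$ and $\abs z\leq T$. Suppose that
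\begin{equation}\label{scales}
0<r\leq1\qquad\text{and}\qquad0<\delta\leq\frac r\rho\exp\Bigl(-\frac{2\rho T}r\Bigr).
\end{equation}
Then there is $s\in(0,r]$ such that $\J(f)\cap D(z,s/8)$ can be covered by at most $2^{11}s^2/(\rho\delta^2)$ sets of diameter at most $\delta$.
\end{lemm}

\begin{proof}
Put $z_n:=f^n(z)\in W$ and $s_n:=\abs{z_n}/\abs{(f^n)'(z)}$. Then $s_0=\abs z\in[3,T]$ and $s_n/s_{n+1}=\abs{z_nf'(z_n)/f(z_n)}$. So \eqref{logder} gives
\[\log\abs{z_{n+1}}\leq\abs{z_n}^\rho\leq s_n/s_{n+1}\leq\abs{z_n}^{2\rho}.\]
In particular, $s_n$ decreases to $0$. Let $n$ be the last index with $s_n>r$, and put $s:=s_{n+1}$. If $n\geq1$, then $\log\abs{z_n}\leq s_{n-1}/s_n\leq T/r$, and the bound $\log\abs{z_n}\leq T/r$ is trivial if $n=0$. Hence
\[r\geq s\geq r\abs{z_n}^{-2\rho}\geq r\exp(-2\rho T/r)\geq\rho\delta.\]

Lifting the injective map $\zeta\mapsto z_{n+1}e^\zeta$ from $\mathbb D$ to $\Omega$, we obtain a univalent function $\psi$ on $\mathbb D$ with
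\[f^{n+1}(\psi(\zeta))=z_{n+1}e^\zeta,\qquad\psi(0)=z,\qquad\abs{\psi'(0)}=s.\]
By Koebe's theorems, $\psi(D(0,1/2))\supset D(z,s/8)$, and $\abs{\psi'}\leq12s$ on $D(0,1/2)$. If $\psi(\zeta)\in\J(f)$, then both $z_{n+1}$ and $z_{n+1}e^\zeta$ lie in $W$, and so $\abs{\Im\zeta}\leq\pi/\rho$. Thus
\[\J(f)\cap D(z,s/8)\subset\psi(Y),\qquad Y:=\{\zeta:\abs\zeta<1/2,\ \abs{\Im\zeta}\leq\pi/\rho\}.\]
Put $\sigma:=\delta/(17s)\leq1/(17\rho)$. We can cover $Y$ by at most
\[\Bigl(\frac1\sigma+1\Bigr)\Bigl(\frac{2\pi}{\rho\sigma}+1\Bigr)\leq\frac7{\rho\sigma^2}\leq\frac{2^{11}s^2}{\rho\delta^2}\]
squares $Q$ of side $\sigma$. Each $Q\cap Y$ is convex, so $\diam\psi(Q\cap Y)\leq12\sqrt2\,s\sigma\leq\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
The hypothesis on $\gamma$ says that $b<e^{-15}\rho$, so $2^{21}b<\rho$. It is enough to show that $X:=\J(f)\cap\{\abs z\leq T\}$ satisfies $\mathcal H^h(X)=0$ for every $T\geq1$. Let $N(r)$ be the least number of sets of diameter at most $r$ that cover $X$.

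Suppose that $r$ and $\delta$ satisfy \eqref{scales}, and for $z\in X$ let $s(z)$ be given by Lemma \ref{thin}. Finitely many of the disks $D(z,s(z)/24)$ cover the compact set $X$. By Vitali's covering lemma \cite[Lemma 7.3]{rudin}, we can select from them pairwise disjoint disks $D(w_i,s(w_i)/24)$ such that the tripled disks $D(w_i,s(w_i)/8)$ cover $X$. The disjoint disks lie within distance $r/24$ of $X$, and hence in a union of $N(r)$ disks of radius $25r/24$. Comparing areas gives $\sum_is(w_i)^2\leq625r^2N(r)$. By Lemma \ref{thin},
\begin{equation}\label{rec}
\delta^2N(\delta)\leq\frac{2^{11}}\rho\sum_is(w_i)^2\leq\frac{2^{21}}\rho\,r^2N(r).
\end{equation}

Now put $r_n:=4\rho T/t_n$. For large $n$ we have $r_n\leq1$ and
\[r_{n+1}=\frac{4\rho T}\lambda e^{-t_n}\leq\frac{4T}{t_n}e^{-t_n/2}=\frac{r_n}\rho\exp\Bigl(-\frac{2\rho T}{r_n}\Bigr).\]
So \eqref{rec} applies with $r=r_n$ and $\delta=r_{n+1}$, and shows that $r_n^2N(r_n)=O\bigl((2^{21}/\rho)^n\bigr)$. Since $r_n\geq1/t_n$, we have $h(r_n)\leq b^nr_n^2$ by \eqref{gauge}. Consequently,
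\[N(r_n)h(r_n)=O\bigl((2^{21}b/\rho)^n\bigr)\to0\qquad(n\to\infty),\]
and $\mathcal H^h(X)=0$.\qed

\begin{thebibliography}{99}

\bibitem{ab} M. Aspenberg and W. Bergweiler, \emph{Entire functions with Julia sets of positive measure}, Math. Ann. 352 (2012), 27--54.

\bibitem{baranski} K. Bara\'nski, \emph{Hausdorff dimension of hairs and ends for entire maps of finite order}, Math. Proc. Cambridge Philos. Soc. 145 (2008), 719--737.

\bibitem{bkz} K. Bara\'nski, B. Karpi\'nska and A. Zdunik, \emph{Hyperbolic dimension of Julia sets of meromorphic maps with logarithmic tracts}, Int. Math. Res. Not. (2009), no.~4, 615--624.

\bibitem{bks} W. Bergweiler, B. Karpi\'nska and G. M. Stallard, \emph{The growth rate of an entire function and the Hausdorff dimension of its Julia set}, J. Lond. Math. Soc. (2) 80 (2009), 680--698.

\bibitem{bp} W. Bergweiler and J. Peter, \emph{Escape rate and Hausdorff measure for entire functions}, Math. Z. 274 (2013), 551--572.

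\bibitem{br} W. Bergweiler and L. Rempe, \emph{The escaping set in transcendental dynamics}, arXiv:2507.11370.

\bibitem{el} A. E. Eremenko and M. Yu. Lyubich, \emph{Dynamical properties of some classes of entire functions}, Ann. Inst. Fourier (Grenoble) 42 (1992), 989--1020.

\bibitem{go} A. A. Goldberg and I. V. Ostrovskii, \emph{Value distribution of meromorphic functions}, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{lutz} J. H. Lutz, \emph{Dimension in complexity classes}, SIAM J. Comput. 32 (2003), 1236--1259.

\bibitem{mcmullen} C. McMullen, \emph{Area and Hausdorff dimension of Julia sets of entire functions}, Trans. Amer. Math. Soc. 300 (1987), 329--342.

\bibitem{peter1} J. Peter, \emph{Hausdorff measure of Julia sets in the exponential family}, J. Lond. Math. Soc. (2) 82 (2010), 229--255; arXiv:0903.0757.

\bibitem{peter2} J. Peter, \emph{Hausdorff measure of escaping and Julia sets for bounded type functions of finite order}, Ergodic Theory Dynam. Systems 33 (2013), 284--302; arXiv:1102.4933.

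\bibitem{pommerenke} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem{rudin} W. Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, New York, 1987.

\bibitem{schubert} H. Schubert, \emph{\"Uber die Hausdorff-Dimension der Juliamenge von Funktionen endlicher Ordnung}, Dissertation, Universit\"at Kiel, 2007.

\end{thebibliography}

\end{document}
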